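\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hper}[1]{\mathbb H^{#1}_{\mathrm{per}}(D)}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}

\title[Gevrey regularity of stationary solutions]
{A short proof of Gevrey regularity for the stationary solutions of the
3D stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract}:
Odasso proved that stationary solutions of the randomly forced three
dimensional Navier--Stokes equations, when obtained from Galerkin
approximations, take their values in a Gevrey class if the force does. We give
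a short proof which works with the stationary law alone. The Kolmogorov
operator is integrated over the sublevel sets of the Gevrey norms, and the
resulting inequalities are integrated over the radius. No stopping time or
martingale inequality is needed.

The estimates obtained are stronger than the original ones. In particular, for
an analytic force, the inverse of the radius of analyticity has a finite mean.
With a polynomial weight in place of the exponential one, the same computation
gives Odasso's $H^{p+1}$ estimate without induction on $p$.

\section*{Introduction}

This note deals with an incompressible fluid of viscosity $\nu\in(0,1]$ in the
periodic box $D=(0,2\pi)^3$. Its velocity $X$ and pressure $\mathsf p$ solve
\[
\left\{
\begin{array}{l}
dX-\nu\Delta X\,dt+(X\cdot\nabla)X\,dt+\nabla\mathsf p\,dt=\phi(X)\,dW+g(X)\,dt,\\[3pt]
\operatorname{div}X=0,\qquad \int_D X\,d\xi=0,
\end{array}
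\right.
\]
where $W$ is a cylindrical Wiener process. Stationary martingale solutions were
constructed by Flandoli and G\c{a}tarek \cite{FG}. The energy balance shows that
the law $\mu$ of such a solution at a fixed time has a second moment in $H^1$.
One would like to know how much smoother $\mu$ is when the force is smooth.

For deterministic strong solutions, Gevrey regularity goes back to Foias and
Temam \cite{FT}, and its consequences for the dissipation scale are studied in
\cite{DT,BJMT}. For random forces, the two dimensional case is treated in
\cite{BKL,M,S}, and local analytic solutions in dimension three are built in
\cite{CM}. The three dimensional stationary case is due to Odasso \cite{O}. His
main theorem states that, for a Gevrey force, $\mu$ is carried by Gevrey
functions, with moment bounds on the norm and on the inverse of the radius.

His argument, the only one we know of, follows trajectories. It\^o's formula is
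applied to a Gevrey norm whose radius grows with time, and then to a negative
power of that norm. The lifetime of the norm is estimated through stopping times
and a conditional Burkholder--Davis--Gundy inequality. This gives tail bounds,
from which the moments are recovered. A separate argument in \cite{O} treats
forces of Sobolev regularity.

The proof below has no time variable. Let $Y_r$ be the squared Gevrey norm at
length scale $r$, and let $\rho(x)$ be the largest $r\le1$ such that
$rY_r(x)\le\eps\nu^2$. The set $\{\rho\ge r\}$ is a sublevel set of $Y_r$. On
such a set stationarity forces the mean drift of $Y_r$ to be nonnegative, so the
dissipation is bounded by the nonlinear term and the force. We integrate this
inequality against $r\,dr$. The dissipation then controls the mean of $Y_\rho$,
while the nonlinear term is at most a constant times $\eps^2$ times the same
mean. For small $\eps$ it is absorbed, and the theorem follows.

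Several ingredients are borrowed. The estimate of the nonlinear term is that of
\cite{FT}. Testing the equation with a bounded concave function of a norm is the
device of Foias, Guillop\'e and Temam \cite{FGT}; it was combined with the
Kolmogorov operator in \cite{DD} and \cite[Section 2]{O}. The inequality on
sublevel sets is a weak form of the integral identity of Huang, Ji, Liu and Yi
\cite[Theorem 2.1]{HJLY}. A radius defined by a threshold already occurs in
\cite{O}, with another threshold, and $1/\rho$ is analogous to the dissipation
wavenumber of Cheskidov and Shvydkoy \cite{CS}, which is integrable in time. What
we add is the integration over $r$ that closes the estimate. All the steps are
proved here. They rely only on the finite dimensional It\^o formula, the
embedding $H^1\subset L^6$ and the portmanteau theorem.

\section{Notations}

We keep the setting of \cite{O}. Lebesgue measure on $D$ is normalized to have
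mass one, and $\abs\cdot_m$ is the norm of $L^m(D)$. Let $H$ be the space of
real, periodic, divergence free, square integrable vector fields with zero mean.
Its norm is $\abs\cdot$, its inner product is $(\cdot,\cdot)$, and $\pi$ is the
orthogonal projection onto it. The Stokes operator $A$ multiplies the Fourier
coefficient $\hat x(k)$ by $\abs k^2$. We write
\[
B(x)=\pi\big((x\cdot\nabla)x\big),\qquad \norm x_m=|A^{m/2}x|,\qquad
\norm x=\norm x_1,
\]
and $\norm\cdot_m$ is the norm of the Sobolev space $\Hper m$. For $\alpha>0$ and
$\beta\in(0,1]$, the Gevrey space $G(\alpha,\beta)$ consists of the $x\in H$ such
that
\[
\norm x_{G(\alpha,\beta)}^2=\sum_{k\in\Z^3}\abs k^2e^{2\alpha\abs k^\beta}\abs{\hat x(k)}^2<\infty .
\]
Norms are given the value $+\infty$ outside their spaces.

The process $W$ is cylindrical on a Hilbert space $U$, and $\mathcal L_2$ denotes
Hilbert--Schmidt operators. The mappings $\phi:H\to\mathcal L_2(U;H)$ and
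$g:H\to H$ are Borel and bounded. We put
\[
\bar B_0=\sup_H\norm\phi^2_{\mathcal L_2(U;H)}+\frac1\nu\sup_H\norm g_{-1}^2 .
\]

Let $P_N$ be the orthogonal projection onto the span of the first $N$
eigenvectors of $A$. The Galerkin system on $P_NH$ is
\begin{equation}\label{Galerkin}
dX_N+\nu AX_N\,dt+P_NB(X_N)\,dt=P_N\phi(X_N)\,dW+P_Ng(X_N)\,dt .
\end{equation}
Throughout, $\mu$ is the law at a fixed time of an $H$-valued stationary solution
which is a limit in law of stationary solutions of \eqref{Galerkin}. We use this
only in the following form: along a subsequence, the laws $\mu_N$ of $X_N(0)$
converge weakly to $\mu$ as probability measures on $D(A^{-1})$. By the
portmanteau theorem,
\begin{equation}\label{limit}
\int f\,d\mu\le\sup_N\int f\,d\mu_N
\quad\text{for lower semicontinuous } f:D(A^{-1})\to[0,\infty].
\end{equation}
Every sum $\sum_kc_k\abs{\hat x(k)}^2$ with $c_k\ge0$ is lower semicontinuous,
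being a supremum of continuous functions.

The Kolmogorov operator of \eqref{Galerkin} is
\[
L_Nf=\tfrac12\operatorname{tr}\big((P_N\phi)(P_N\phi)^*D^2f\big)
-\big(\nu Ax+B(x)-g(x),Df\big).
\]
If $f\in C^2(P_NH)$ is constant outside a compact set, all the integrands in
It\^o's formula for $f(X_N)$ are bounded, and stationarity gives
$\int L_Nf\,d\mu_N=0$. Probability enters only through the following consequence.

\begin{Lemma}\label{LemLevel}
For any positive definite quadratic form $q$ on $P_NH$ and any $R>0$,
\[
\int_{\{q\le R\}}L_Nq\,d\mu_N\ge0 .
\]
\end{Lemma}

\begin{proof}
Choose a concave $C^2$ function $F_n$ with $F_n'=1$ on $[0,R]$ and $F_n'=0$ on
$[R+\frac1n,\infty)$. Then $F_n(q)$ is constant outside a compact set, and
\[
L_N\big(F_n(q)\big)=F_n'(q)L_Nq+\tfrac12F_n''(q)\abs{(P_N\phi)^*Dq}_U^2
\le F_n'(q)L_Nq .
\]
Hence $\int F_n'(q)L_Nq\,d\mu_N\ge0$. Since $L_Nq$ is bounded on $\{q\le R+1\}$,
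we may let $n\to\infty$.
\end{proof}

For $q=\abs x^2$, the identity $(B(x),x)=0$ and Young's inequality give
$L_Nq\le-\nu\norm x^2+\bar B_0$. Letting $R\to\infty$ in the lemma, we recover
the energy estimate
\begin{equation}\label{energy}
\int\norm x^2d\mu_N\le\bar B_0/\nu .
\end{equation}

\section{Gevrey regularity}

\subsection{Statement of the result}

The assumption on the force is the one made in \cite[Section 3]{O}.

\begin{Hypothesis}\label{HypG}
For some $\alpha>0$ and $\beta\in(0,1]$,
\[
B_0'=\sup_H\norm\phi^2_{\mathcal L_2(U;G(\alpha,\beta))}
+\sup_H\norm g^2_{G(\alpha,\beta)}<\infty .
\]
\end{Hypothesis}

\begin{Theorem}\label{ThG}
Under Hypothesis \ref{HypG}, there are a constant $K\ge1$ depending only on
$(\alpha,\beta,B_0')$ and, for each $\nu\in(0,1]$, a Borel mapping
$\alpha_\nu:H\to(0,\alpha)$ such that
\begin{equation}\label{main}
\int_H\norm x^2_{G(\alpha_\nu(x),\beta)}\,d\mu(x)\le K\nu^{-2},\qquad
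\int_H\alpha_\nu(x)^{-1/\beta}\,d\mu(x)\le K\nu^{-4}.
\end{equation}
If $g=0$, the right hand sides can be replaced by $K\nu^{-1}$ and $K\nu^{-3}$.
\end{Theorem}

This contains the main theorem of \cite{O}. Indeed, let $\gamma\in(0,1)$. Since
$\nu\alpha_\nu\le\alpha_\nu$, Jensen's inequality and \eqref{main} give
\begin{align*}
\int_H\norm x^{2\gamma}_{G(\nu\alpha_\nu(x),\beta)}\,d\mu(x)
&\le(K\nu^{-2})^\gamma\le K(1+\bar B_0)^2\nu^{-7/2},\\
\int_H\alpha_\nu(x)^{-\gamma/2}\,d\mu(x)
&\le(K\nu^{-4})^{\beta\gamma/2}\le K(1+\bar B_0)\nu^{-5/2}.
\end{align*}
These are the two estimates of that theorem, here with a constant independent of
$\gamma$.

Theorem \ref{ThG} also improves the bound on the dissipation scale. We have
\[
\abs{\hat x(k)}\le\norm x_{G(\alpha_\nu(x),\beta)}\abs k^{-1}e^{-\alpha_\nu(x)\abs k^\beta},
\]
so the decay of the spectrum sets in at the wavenumber $\alpha_\nu(x)^{-1/\beta}$
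at the latest. The mean of this wavenumber is $O(\nu^{-4})$, and $O(\nu^{-3})$ if
$g=0$. The scales $\nu^4$ and $\nu^3$ replace the scales $\nu^{8/\beta+\delta}$
and (for $\beta=1$) $\nu^{6+\delta}$ of \cite{O}. The power $\nu^3$ is the one
found in \cite{DT} for deterministic strong solutions with a given maximal
dissipation rate. It remains far from Kolmogorov's prediction $\nu^{3/4}$.

For a Gevrey norm that does not depend on $x$, we get a logarithmic moment.

\begin{Corollary}\label{CorG}
Assume Hypothesis \ref{HypG}. Let $\alpha'>0$, $0<\beta'<\beta$ and
$0<\gamma\le\frac1{\beta'}-\frac1\beta$. Then
\[
\int_H\big(\ln^+\norm x^2_{G(\alpha',\beta')}\big)^\gamma d\mu(x)\le C,
\]
where $C$ depends only on $(\alpha,\beta,B_0',\nu,\alpha',\beta',\gamma)$.
\end{Corollary}

In \cite{O} this is obtained in the smaller range
$\gamma<\frac\beta2\big(\frac1{\beta'}-\frac1\beta\big)$.

\subsection{Estimate of the radius}

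Let $w:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, with
\begin{equation}\label{sub}
w(s+t)\le w(s)w(t).
\end{equation}
For Theorem \ref{ThG} the reader may take $w(t)=e^{\alpha t^\beta}$. Another
choice is made in Section \ref{SecSob}. For $r\in(0,1]$ we set
$w_r=w(rA^{1/2})$ and
\[
Y_r(x)=\norm{w_rx}^2=\sum_k\abs k^2w(r\abs k)^2\abs{\hat x(k)}^2,\qquad
Z_r(x)=\norm{w_rx}_2^2 .
\]
We also set
\[
\kappa=w(2)^2,\qquad
\bar B_w=\sup_H\norm{w_1\phi}^2_{\mathcal L_2(U;\Hper1)}+\frac1\nu\sup_H\abs{w_1g}^2,
\]
and we assume that $\bar B_w$ is finite. Note that $\bar B_0\le\bar B_w$. We
begin with two pointwise inequalities.

\begin{Lemma}\label{LemPoint}
There is an absolute constant $c_0>0$ such that, for $x\in P_NH$ and $r\in(0,1]$,
\begin{align}
L_NY_r(x)&\le-\frac\nu2Z_r(x)+\frac{c_0}{\nu^3}Y_r(x)^3+\bar B_w,\label{drift}\\
Y_r(x)&\le\kappa\Big(\norm x^2+\int_0^rsZ_s(x)\,ds\Big).\label{gain}
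\end{align}
\end{Lemma}

\begin{proof}
By definition of $L_N$,
\[
L_NY_r=-2\nu Z_r-2(B(x),Aw_r^2x)+2(w_rg,Aw_rx)
+\norm{P_Nw_r\phi}^2_{\mathcal L_2(U;\Hper1)} .
\]
Since $2(w_rg,Aw_rx)\le\nu Z_r+\nu^{-1}\abs{w_rg}^2$, the last two terms add up
to at most $\nu Z_r+\bar B_w$.

We treat the nonlinear term as in \cite{FT}. Let $\Lambda=(-\Delta)^{1/2}$, and
let $u$ be the real scalar trigonometric polynomial with coefficients
$u_k=w(r\abs k)\abs{\hat x(k)}$. It has zero mean, $\abs{\Lambda u}_2^2=Y_r$ and
$\abs{\Lambda^2u}_2^2=Z_r$. If $k=j+l$, then
$w(r\abs k)\le w(r\abs j)w(r\abs l)$ by \eqref{sub} and monotonicity. Therefore
\begin{align*}
\abs{(B(x),Aw_r^2x)}&\le\sum_{j+l=k}u_j\,\abs lu_l\,\abs k^2u_k
=\int_Du\,\Lambda u\,\Lambda^2u\,d\xi\\
&\le\abs u_6\abs{\Lambda u}_3\abs{\Lambda^2u}_2\le c\,Y_r^{3/4}Z_r^{3/4}.
\end{align*}
The last step uses $\abs v_3^2\le\abs v_2\abs v_6$ and the Sobolev inequality
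$\abs v_6\le c\abs{\Lambda v}_2$ for $v$ of zero mean. By Young's inequality,
$2cY_r^{3/4}Z_r^{3/4}\le\frac\nu2Z_r+c_0\nu^{-3}Y_r^3$, and \eqref{drift}
follows.

For \eqref{gain}, we observe that for all $t\ge0$
\[
w(t)^2\le\kappa\Big(1+\int_0^t\sigma w(\sigma)^2d\sigma\Big).
\]
This is clear for $t\le2$. For $t>2$, every $\sigma\in[t-1,t]$ satisfies
$\sigma\ge1$ and $w(t)\le w(2)w(\sigma)$, so the integral over $[t-1,t]$ already
suffices. Now take $t=r\abs k$, substitute $\sigma=s\abs k$, multiply by
$\abs k^2\abs{\hat x(k)}^2$ and sum over $k$.
\end{proof}

Fix $\eps=(2c_0\kappa)^{-1/2}$. For $x\in D(A^{-1})$, define
\[
\rho(x)=\sup\big\{r\in(0,1]\;:\;rY_r(x)\le\eps\nu^2\big\},\qquad\sup\emptyset=0 .
\]
The function $r\mapsto rY_r(x)$ is nondecreasing, and it is left continuous by
monotone convergence. Hence
\begin{equation}\label{level}
\{\rho\ge r\}=\{Y_r\le\eps\nu^2/r\}\qquad\text{for } r\in(0,1].
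\end{equation}
These sets are closed, so $1/\rho$ is lower semicontinuous. We write $Y_\rho$ for
the function $x\mapsto Y_{\rho(x)}(x)$ on $\{\rho>0\}$. By \eqref{level},
\begin{equation}\label{crit}
\rho\,Y_\rho\le\eps\nu^2 .
\end{equation}
If $x\in P_NH$, then $rY_r(x)$ is continuous in $r$ and tends to $0$ with $r$.
Thus $\rho(x)>0$, and equality holds in \eqref{crit} unless $\rho(x)=1$.

The next lemma is the heart of the proof.

\begin{Lemma}\label{LemKey}
Let $I(x)=\int_0^{\rho(x)}rZ_r(x)\,dr$. For every $N$,
\[
\int\frac{d\mu_N}\rho\le1+\frac{4\kappa}\eps\,\frac{\bar B_w}{\nu^3},\qquad
\int I\,d\mu_N\le\frac{3\bar B_w}\nu .
\]
\end{Lemma}

\begin{proof}
Put $M=\int Y_\rho\,d\mu_N$. This number is finite by \eqref{energy}, because
$Y_\rho\le C_N\norm x^2$ on $P_NH$. In view of \eqref{level}, Lemma
\ref{LemLevel} with $q=Y_r$ and inequality \eqref{drift} give
\[
\int_{\{\rho\ge r\}}Z_r\,d\mu_N\le
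\frac{2c_0}{\nu^4}\int_{\{\rho\ge r\}}Y_r^3\,d\mu_N+\frac{2\bar B_w}\nu .
\]
Multiply by $r$, integrate over $r\in(0,1)$ and exchange the order of
integration. By monotonicity and \eqref{crit},
\[
\int_0^\rho rY_r^3\,dr\le\tfrac12\rho^2Y_\rho^3\le\tfrac12\eps^2\nu^4Y_\rho ,
\]
so we obtain
\begin{equation}\label{absorb}
\int I\,d\mu_N\le c_0\eps^2M+\frac{\bar B_w}\nu=\frac M{2\kappa}+\frac{\bar B_w}\nu .
\end{equation}
On the other hand, \eqref{gain} with $r=\rho(x)$ reads
$Y_\rho\le\kappa(\norm x^2+I)$. Integrating and using \eqref{energy} and
\eqref{absorb}, we find
\[
M\le\frac M2+\frac{2\kappa\bar B_w}\nu,\qquad\text{that is,}\qquad
M\le\frac{4\kappa\bar B_w}\nu .
\]
The bound on $I$ now follows from \eqref{absorb}. The bound on $1/\rho$ follows
from the inequality $1/\rho\le1+Y_\rho/(\eps\nu^2)$, which holds on $P_NH$ by the
case of equality in \eqref{crit}.
\end{proof}

\subsection{Proof of Theorem \ref{ThG}}

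Take $w(t)=e^{\alpha t^\beta}$, which satisfies \eqref{sub} because $\beta\le1$.
Then $Y_r=\norm\cdot^2_{G(\alpha r^\beta,\beta)}$ and $\bar B_w\le B_0'/\nu$, while
$\kappa$ and $\eps$ depend only on $(\alpha,\beta)$. Lemma \ref{LemKey} and
\eqref{limit} yield
\begin{equation}\label{rho}
\int_H\frac{d\mu}\rho\le K_0\nu^{-4},\qquad K_0=1+4\kappa\eps^{-1}B_0' .
\end{equation}
In particular $\rho>0$ almost everywhere. Define $\alpha_\nu=\frac\alpha2\rho^\beta$
on $\{\rho>0\}$ and $\alpha_\nu=\frac\alpha2$ elsewhere. On $\{\rho>0\}$ we have,
by \eqref{crit},
\[
\norm x^2_{G(\alpha_\nu(x),\beta)}\le Y_\rho(x)\le\frac{\eps\nu^2}{\rho(x)},\qquad
\alpha_\nu(x)^{-1/\beta}=\frac{(2/\alpha)^{1/\beta}}{\rho(x)} .
\]
Both estimates in \eqref{main} thus follow from \eqref{rho}. If $g=0$, then
$\bar B_w\le B_0'$ and \eqref{rho} holds with $\nu^{-3}$ in place of $\nu^{-4}$.
\qed

\subsection{Proof of Corollary \ref{CorG}}

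Let $\theta=\beta'/(\beta-\beta')$. For $a>0$ and $t\ge0$,
\[
\alpha't^{\beta'}\le at^\beta+\alpha'(\alpha'/a)^\theta ,
\]
as one sees by comparing $t^{\beta-\beta'}$ with $\alpha'/a$. With $t=\abs k$ and
$a=\alpha_\nu(x)$, this gives
\[
\ln^+\norm x^2_{G(\alpha',\beta')}\le
\ln^+\norm x^2_{G(\alpha_\nu(x),\beta)}+2(\alpha')^{1+\theta}\alpha_\nu(x)^{-\theta}.
\]
By \eqref{main}, the first term on the right has moments of all orders. The second
has a moment of order $\gamma$ as soon as $\gamma\theta\le1/\beta$, which is the
assumption on $\gamma$. \qed

\section{$\Hper p$--regularity}\label{SecSob}

Lemma \ref{LemKey} also gives the other theorem of \cite{O}, with an explicit
dependence on the viscosity. Let $p\ge1$.

\begin{Hypothesis}\label{HypP}
The following quantity is finite:
\[
\bar B_p=\sup_H\norm\phi^2_{\mathcal L_2(U;\Hper p)}+\frac1\nu\sup_H\norm g^2_{p-1}.
\]
\end{Hypothesis}

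\begin{Theorem}\label{ThP}
Under Hypothesis \ref{HypP}, there is $c_p$ depending only on $p$ such that
\[
\int_H\norm x_{p+1}^{\frac2{2p+1}}\,d\mu(x)\le
c_p\,\nu^{\frac2{2p+1}}\Big(1+\frac{\bar B_p}{\nu^3}\Big).
\]
\end{Theorem}

\begin{proof}
Take $w(t)=(1+t)^{p-1}$. It satisfies \eqref{sub}, and
$\bar B_w\le4^{p-1}\bar B_p$. Since $w(t)\ge t^{p-1}$, we have
$Z_r\ge r^{2p-2}\norm x_{p+1}^2$, whence $\rho^{2p}\norm x^2_{p+1}\le2pI$ on
$P_NH$. By H\"older's inequality,
\[
\int\norm x_{p+1}^{\frac2{2p+1}}\,d\mu_N\le
\Big(2p\int I\,d\mu_N\Big)^{\frac1{2p+1}}
\Big(\int\frac{d\mu_N}\rho\Big)^{\frac{2p}{2p+1}} .
\]
Lemma \ref{LemKey} bounds the two integrals on the right by
$c_p\nu^2(1+\bar B_p\nu^{-3})$ and $c_p(1+\bar B_p\nu^{-3})$ respectively. We
conclude with \eqref{limit}.
\end{proof}

\end{document}
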